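\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\def\i{{\rm i}}
\def\x{{\bf x}}
\def\CP{\mathbb{CP}^1}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cT{\mathcal T}
\def\cV{\mathcal V}
\def\cX{\mathcal X}

\begin{document}
\title{The inverse monodromy problem for constrained Schlesinger systems on isoharmonic families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dragovi\'c and Shramchenko found an explicit solution, with eigenvalues $\pm\frac14$, of the $2\times2$ constrained Schlesinger system on every isoharmonic family of hyperelliptic curves of genus $g\ge2$. We determine the monodromy data of all solutions on these families and on their analogues with several poles, with no restriction on the eigenvalues or on the monodromy. Apart from an elementary obstruction in the reducible case, the only data that fail to occur come from a Schr\"odinger equation with a constant or a P\"oschl--Teller potential. For eigenvalues $\pm\frac14$, every isoharmonic family misses exactly $\sum_{j=0}^{g-2}(g-1-j)\binom{2g+1}{j}$ irreducible representations, which we list. The known solution is the first term of an infinite sequence of explicit solutions, and we decide which terms exist. We give applications to comb regions and to hyperelliptic continued fractions.
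\end{abstract}

\tableofcontents

\section{Introduction}

Take $g+1\ge3$ disjoint real intervals and a point outside them. Following Dragovi\'c and Shramchenko \cite{DS21}, a motion of the endpoints and of the point is called {\it isoharmonic} if the harmonic measures of the intervals, seen from the point, do not change. The differential of the Green function is a differential $\Omega$ of the third kind on the hyperelliptic curve branched at the endpoints, and the motion keeps its periods constant. Allowing complex branch points and periods, one obtains $g$-dimensional families of curves, called {\it $\cT$-families}. When the harmonic measures are rational, the intervals support a generalized Chebyshev polynomial.

\smallskip

Along such a family $g$ branch points move freely, and they determine the other $g-1$ movable ones. The isomonodromic deformations of a Fuchsian system with poles at the branch points are governed by the {\it constrained Schlesinger system}. The main result of \cite{DS21}, Theorem 2 there, is an explicit solution of this system in terms of $\Omega$. Its residue matrices have eigenvalues $\pm\frac14$, and up to conjugation there is one such solution for each family. It extends to higher genus Hitchin's solutions of a Painlev\'e VI equation \cite{Hitchin}. Explicit triangular solutions of constrained systems were given later in \cite{DS25}.

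\smallskip

Our objective is to describe all solutions, that is, to decide which monodromy data they have. Without constraints the answer is known. By theorems of Bolibruch \cite{Bol} and Heu \cite{Heu}, any irreducible rank two data are realized by a Fuchsian system when the poles avoid a hypersurface, the {\it Malgrange divisor} \cite{Mal}. For antidiagonal monodromy matrices the solutions are written in theta functions in \cite{KK,DIKZ}, and in Abelian differentials in \cite{DS18}. These results do not decide the constrained problem. A $\cT$-family has codimension $g-1$ in the space of pole positions, so it may lie inside the Malgrange divisor, and then no solution with the given data exists on it.

\smallskip

We show that this happens on every family of \cite{DS21}, and we find all cases. Theorem \ref{thm_main} gives a necessary and sufficient condition for arbitrary data, resonant and reducible ones included. It also covers differentials with $m\le g$ pairs of poles, so that the number of independent variables can be any $K$ with $g\le K\le 2g-1$. For non-resonant eigenvalues, Theorem \ref{thm_list} turns the condition into a finite explicit list.

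For eigenvalues $\pm\frac14$ and the families of \cite{DS21}, the list is the same for every family (Corollary \ref{cor_quarter}). In genus two it has one element, and in genus three it has nine. Theorem \ref{thm_explicit} gives explicit solutions labelled by an integer $n$ and a set $S$ of branch points. For $S=\emptyset$, the values $n=1,\dots,g-1$ are on the list of exceptions, and $n=g$ is the solution of \cite{DS21}. In particular we obtain a short proof of that theorem. We work throughout with $2\times2$ matrices and do not treat higher dimensions.

\smallskip

The proof combines two known tools. The first is the second fundamental form of a destabilizing subbundle, used for unconstrained deformations in \cite{Heu,BHH}. The second is the variation that moves one critical value of $w=\int\Omega$ at a time; it appears as a period preserving flow in \cite{GS} and as the moving of a branch point of a projective structure in \cite{CDF}. Together they show that the subbundle depends on $w$ alone, which is a very restrictive property. The formulas of Theorem \ref{thm_explicit} come from the classical construction underlying \cite{KK,DIKZ,CI}. The new point there is the exact criterion for them to make sense on a $\cT$-family.

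\medskip

{\bf Organization of the paper.} Section \ref{sect_system} recalls the constrained Schlesinger system and its monodromy data. Section \ref{sect_surfaces} describes the $\cT$-families. The results are stated in Section \ref{sect_results}. Section \ref{sect_variation} contains the variational formulas, which are used in Section \ref{sect_proof} to prove Theorems \ref{thm_main} and \ref{thm_list}. Theorem \ref{thm_explicit} is proved in Section \ref{sect_explicit}. In Section \ref{sect_links} we treat families with $K<g$, obtained by freezing slits of a comb, and continued fractions.

\section{Constrained Schlesinger system and its monodromy data}
\label{sect_system}

Let $g\ge2$ and let $X$ be a ball in $\mathbb C^K$. Let $B$ be a set of $2g+1$ holomorphic functions on $X$ with pairwise distinct values, two of which are the constants $0$ and $1$. We put $\bar B=B\cup\{\infty\}$, $\zeta_a=u-a$ for $a\in B$, and $\zeta_\infty=1/u$. The constrained Schlesinger system for traceless $2\times2$ matrices $A_a$, meromorphic on $X$, is
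\begin{equation}
\label{constrained}
dA_a=\sum_{b\in B\setminus\{a\}}[A_b,A_a]\,d\log(a-b),\qquad a\in B .
\end{equation}
When $K$ elements of $B$ are taken as coordinates, this is the system of \cite[Theorem 1]{DS21}. It is the compatibility condition of
\begin{equation}
\label{linear}
d\Phi=\Big(\sum_{a\in B}A_a\,d\log(u-a)\Big)\Phi .
\end{equation}

\begin{definition}
Monodromy data $\cM$ consist of a representation $\pi_1(\CP\setminus\bar B)\to SL(2,\mathbb C)$ and, for each $a\in\bar B$, a matrix germ $\Phi_a(\zeta)$ of determinant one. The germ has the monodromy prescribed by the representation, and $\zeta\Phi_a'\Phi_a^{-1}$ is holomorphic at $\zeta=0$. The $\Phi_a$ are taken up to holomorphic left factors and a common constant right factor, which conjugates the representation.
\end{definition}

We write $\pm\theta_a/2$ for the eigenvalues of $\zeta\Phi_a'\Phi_a^{-1}$ at $0$. For a solution of \eqref{constrained} and $a\in B$, these are the eigenvalues of $A_a$. If no $\theta_a$ is an integer, the data are {\it non-resonant}. In that case $\Phi_a={\rm diag}(\zeta^{\theta_a/2},\zeta^{-\theta_a/2})C_a$ with constant $C_a$, and the data are determined by the representation and the $\theta_a$.

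The data define a rank two bundle $E$ on $X\times\CP$. Its sections are the multivalued holomorphic row vectors $\phi=(\phi_1,\phi_2)$ that have the given monodromy and are of the form $h\,\Phi_a(\zeta_a)$ near $u=a$, with $h$ a holomorphic row. Here $\zeta_a$ may be multiplied by any nonvanishing holomorphic function. Indeed, $\Phi_a(e^s\zeta)\Phi_a(\zeta)^{-1}$ solves a linear equation in $s$ with holomorphic coefficients, so it is holomorphic and invertible. We denote by $E_\x$ the restriction of $E$ to $\{\x\}\times\CP$. The following lemma is standard \cite{Mal}.

\begin{lemma}
\label{lemma_bundle}
System \eqref{constrained} has a solution with data $\cM$ if and only if $E_\x$ is trivial for some $\x\in X$. The solution is unique up to a constant conjugation.
\end{lemma}

{\it Proof.} If some $E_\x$ is trivial, then $E_\x$ is trivial off a hypersurface. There is then a unique matrix $\Phi$, meromorphic in $\x$, whose rows form a frame of $E$ and which satisfies
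\begin{equation}
\label{normalization}
\Phi=(I+O(1/u))\,\Phi_\infty(1/u).
\end{equation}
The form of $\Phi$ at the points of $\bar B$ and Liouville's theorem give \eqref{linear}. Conversely, a flat logarithmic connection is locally a product along $u=a$. Hence a fundamental matrix of \eqref{linear} has constant data and is a frame of the form \eqref{normalization}. Another choice of $\Phi_\infty$ multiplies $\Phi$ on the left by a constant matrix. $\Box$

\smallskip

Since $\det E$ is trivial, $E_\x\simeq\mathcal O(\kappa)\oplus\mathcal O(-\kappa)$ with $\kappa\ge0$. Thus $E_\x$ is nontrivial exactly when it has a line subbundle of positive degree, and this subbundle is then unique.

A line subbundle $L$ is determined by the function $F=\phi_1/\phi_2$, where $\phi$ is any nonzero meromorphic section of $L$. We call $L$ {\it invariant} if $F$ is constant, possibly infinite. Near $a$ an invariant subbundle is spanned by $\zeta_a^{\epsilon_a}e$, where the row $e$ is constant and $\epsilon_a$ depends only on $e$ and $\Phi_a$. Its degree $-\sum\epsilon_a$ does not depend on the positions of the poles. We call the data {\it obstructed} if there is an invariant subbundle of positive degree. Obstructed data are reducible, and they belong to no Fuchsian system, wherever its poles are.

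\section{Surfaces associated with the constrained system}
\label{sect_surfaces}

\subsection{$\cT$-families}

Fix $1\le m\le g$ and positive integers $\nu_1,\dots,\nu_m$ with greatest common divisor $1$. We put $|\nu|=\sum\nu_i$ and $K=g+m-1$. Let $\cH$ be the compact curve
$$v^2=\Delta(u)=\prod_{a\in B}(u-a),$$
with ramification points $P_a$, $a\in\bar B$, and involution $P\mapsto P^*$. For a function $f$ on $\cH$ we write $f^*(P)=f(P^*)$. Let $Q_1,\dots,Q_m\in\cH$ lie over distinct points $y_i\notin\bar B$, and put $Y=\prod(u-y_i)^{\nu_i}$. Consider a differential
\begin{equation}
\label{Omega}
\Omega=\frac{k(u)\,du}{v\prod_{i=1}^m(u-y_i)},\qquad \deg k\le K,\qquad \underset{Q_i}{\rm res}\,\Omega=\nu_i ,
\end{equation}
where $k$ is a polynomial. The triples $(\cH,\{Q_i\},\Omega)$ form a manifold of dimension $K+2g$.

\begin{definition}
A $\cT$-family is a $K$-dimensional ball $X$, embedded in this manifold, along which the periods of $\Omega$ are constant.
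\end{definition}

Choose a canonical homology basis and write the $a$- and $b$-periods of $\Omega$ as $-4\pi\i c_2$ and $4\pi\i c_1$. By the bilinear relations, $\sum\nu_i\,\mathcal A(Q_i)=c_1+\mathbb Bc_2$, where $\mathcal A$ is the Abel map based at $P_\infty$ and $\mathbb B$ is the Riemann matrix. So for $m=1$ we recover the families of \cite{DS21}, with arbitrary $c_1,c_2\in\mathbb C^g$; our $y_1$ is called $y_0$ there. Real families are included through their complexifications.

Let $w(P)=\int_{P_\infty}^P\Omega$, and let $\Lambda$ be the group of periods of $\Omega$ on $\cH\setminus\{Q_i,Q_i^*\}$. It contains $2\pi\i$. As a function of $u$, the integral $w$ has the branches $\pm w+\Lambda$, and $2w(P_a)\in\Lambda$. We say that the family is of {\it Chebyshev type} if $c_1,c_2\in\mathbb Q^g$, that is, if $\Lambda=\frac{2\pi\i}{N}\mathbb Z$ for a positive integer $N$. In this case
$$\cP=\cosh Nw$$
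is a rational function of $u$ of degree $N|\nu|$, with poles at the $y_i$. For $m=1$ it becomes the generalized Chebyshev polynomial once $y_1$ is sent to infinity. Since $\cP=\pm1$ at the $2g+2$ points of $\bar B$, we have
\begin{equation}
\label{degP}
N|\nu|\ge g+1 .
\end{equation}

A point $\x\in X$ is {\it regular} if $k$ has $K$ distinct zeros $z_1,\dots,z_K$, none of them in $B$, and if moreover $\cP(z_j)\ne\pm1$ for a family of Chebyshev type. By Lemma \ref{lemma_fields} below, the regular points are dense. At a regular point the simple zeros of $\cP^2-1$ are the points of $\bar B$, and its other zeros are double. Let $\cQ_\pm$ be the monic polynomial with a simple zero at each double zero of $\cP\mp1$. If the family is not of Chebyshev type we put $\cQ_\pm=1$.

\subsection{Exceptional potentials}

Let $L\subset E_\x$ be a line subbundle that is not invariant. We define its {\it potential} by the Schwarzian derivative
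\begin{equation}
\label{potential}
\cV_L=-\frac12\{F,w\}=\frac{\{w,u\}-\{F,u\}}{2(\partial_uw)^2}.
\end{equation}
It is a rational function of $u$, and $F$ is a ratio of two solutions of $\psi_{ww}=\cV_L\psi$.

\begin{definition}
\label{def_exceptional}
Let $n$ be an integer with $1\le n|\nu|\le g-1$. The exceptional potentials are the constants $\cV=n^2/4$ and, for a family of Chebyshev type, the P\"oschl--Teller potentials
\begin{equation}
\label{PT}
\cV=\frac{n^2}{4}+\frac{N^2}{2}\left(\frac{\alpha_+^2-\frac14}{\cP-1}-\frac{\alpha_-^2-\frac14}{\cP+1}\right),\qquad {\rm Re}\,\alpha_\pm\ge0 .
\end{equation}
\end{definition}

For $a\in\bar B$ we put $\alpha_a=\alpha_\pm$ if $\cP(a)=\pm1$. For a constant potential, all the numbers $\alpha_\pm$ and $\alpha_a$ are $\frac12$ by definition. Near a point $w_0$ where $\cP=\pm1$, the potential \eqref{PT} is even in $w-w_0$ and has the leading term $(\alpha_\pm^2-\frac14)(w-w_0)^{-2}$.

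\section{Solutions of the constrained Schlesinger system}
\label{sect_results}

\subsection{The monodromy data that occur}

\begin{theorem}
\label{thm_main}
Let $X$ be a $\cT$-family, $\x_0\in X$ a regular point, and $\cM$ arbitrary monodromy data. System \eqref{constrained} has no solution on $X$ with data $\cM$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\cM$ is obstructed;
\item[(b)] $E_{\x_0}$ has a line subbundle of positive degree whose potential is exceptional.
\end{itemize}
In all other cases there is exactly one such solution, up to a constant conjugation.
\end{theorem}

We call the data in case (b) {\it exceptional}. There are none if $|\nu|\ge g$. In the non-resonant case they can be listed.

\begin{theorem}
\label{thm_list}
Fix numbers $\theta_a\notin\mathbb Z$, $a\in\bar B$. The exceptional data with these $\theta_a$ are exactly those whose representation is the monodromy of a vector
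\begin{equation}
\label{phi_list}
\phi=\Big(Y^n\,\cQ_+^{2\alpha_+-1}\cQ_-^{2\alpha_--1}\prod_{a\in B}(u-a)^{r_a}\Big)^{1/2}\Delta^{-1/4}\,\big(\psi_1(w),\psi_2(w)\big).
\end{equation}
Here $\psi_1,\psi_2$ is a basis of solutions of $\psi_{ww}=\cV\psi$ for an exceptional potential $\cV$, the $r_a$ with $a\in\bar B$ are non-negative integers, and the following conditions hold:
\begin{itemize}
\item[(i)] $\theta_a=\pm\alpha_a\pm r_a$ for every $a\in\bar B$, with some choice of the two signs;
\item[(ii)] $2\alpha_\pm$ is a positive odd integer if $\cQ_\pm\ne1$;
\item[(iii)] $g-1-n|\nu|-\sum_\pm(2\alpha_\pm-1)\deg\cQ_\pm-\sum_{a\in\bar B}r_a$ is a non-negative even integer.
\end{itemize}
In particular there are finitely many of them. There are none if the family is not of Chebyshev type and some $\theta_a\notin\frac12+\mathbb Z$.
\end{theorem}

\begin{example}
{\rm Let $m=1$ and $N=g+1$, so that $\cQ_\pm=1$. Take $n=g-1$, all $r_a=0$, and any $\alpha_\pm\notin\mathbb Z$. This gives exceptional data with $\theta_a=\alpha_a$. Thus non-constant potentials do occur, with arbitrary non-integer parameters.}
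\end{example}

Let us now turn to the eigenvalues $\pm\frac14$. For $n\ge1$ and $S\subset B$ put $\sigma=\prod_{a\in S}(u-a)$. For a meromorphic function $f$ on $\cH$ put
\begin{equation}
\label{phi_f}
\phi_f=(Y^n\sigma)^{-1/2}\Delta^{-1/4}\,\big(f\,e^{-nw/2},\;f^*e^{nw/2}\big).
\end{equation}
The monodromy of $\phi_f$ depends neither on $f$ nor on $\x$. It is trivial around the $y_i$ and antidiagonal of determinant one around the points of $\bar B$. Let $\cM_{n,S}$ be the data with this representation and with all $\theta_a=\frac12$.

\begin{corollary}
\label{cor_quarter}
The exceptional data with all $\theta_a=\frac12$ are the $\cM_{n,S}$ with $n\ge1$ and $n|\nu|+|S|\le g-1$. They are irreducible and pairwise inequivalent. Hence, on every $\cT$-family with $m=1$, exactly
$$\sum_{j=0}^{g-2}(g-1-j)\binom{2g+1}{j}$$
classes of irreducible representations with local eigenvalues $\pm\i$ are not the monodromy of a solution with all $\theta_a=\frac12$.
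\end{corollary}

\subsection{Explicit solutions}

Let $n\ge1$ and $S\subset B$ satisfy $s:=n|\nu|+|S|\ge g$, and consider the divisor
$$D=n\sum_i\nu_iQ_i+\sum_{a\in S}P_a$$
of degree $s$. Exactly $s$ of the monomials $u^j$, $u^jv$ have a pole of order at most $s+g-1$ at $P_\infty$. Vanishing on $D$ imposes $s$ linear conditions on their span. Let $\tau_{n,S}(\x)$ be the determinant of these conditions.

Take $\lambda=u^{-1/2}$ with $v\sim\lambda^{-2g-1}$, and write $w=\Omega(P_\infty)\lambda+O(\lambda^3)$. Where $\tau_{n,S}\ne0$, Cramer's rule gives unique regular functions $f_1,f_2$ on $\cH\setminus\{P_\infty\}$ that vanish on $D$ and satisfy
\begin{equation}
\label{f12}
f_1=\lambda^{-s-g}\big(1+O(\lambda)\big),\qquad f_2=\lambda^{-s-g-1}\Big(1+\frac n2\,\Omega(P_\infty)\lambda+O(\lambda^2)\Big).
\end{equation}
We define polynomials $U(u)$, $V(u)$ and a differential $\eta$ by
\begin{equation}
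\label{UV}
(-1)^{s+g}f_1f_1^*=Y^n\sigma\,U,\qquad (-1)^{s+g}f_2f_1^*=Y^n\sigma\,(v+V),\qquad \eta=d\log\frac{f_1}{f_1^*}-n\Omega .
\end{equation}

\begin{theorem}
\label{thm_explicit}
{\rm (a)} The determinant $\tau_{n,S}$ vanishes identically on $X$ if and only if $\cM_{n,S}$ is obstructed or equivalent to one of the data of Corollary \ref{cor_quarter}. For $|S|\le g$ this is possible only if the family is of Chebyshev type and $n$ is within $(g-1)/|\nu|$ of a positive multiple of $N$.

{\rm (b)} If $\tau_{n,S}\not\equiv0$, let $A(u)$ be the traceless matrix with entries
\begin{equation}
\label{A}
A^{12}=\frac{U\,\eta}{2v\,du},\qquad A^{11}=\frac{U'}{2U}-\frac{\Delta'}{4\Delta}-\frac VU A^{12},\qquad
A^{21}=\Big(\frac VU\Big)'+\frac{2V}{U}A^{11}+\frac{\Delta+V^2}{U^2}A^{12}.
\end{equation}
Then $A(u)=\sum_{a\in B}A_a/(u-a)$, and the $A_a$ solve \eqref{constrained} with data $\cM_{n,S}$ and $\sum A_a={\rm diag}(-\frac14,\frac14)$.
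\end{theorem}

\begin{remark}
{\rm Let $m=1$, $n=g$, $S=\emptyset$. The monomials are $1,u,\dots,u^{g-1}$, so $\tau_{g,\emptyset}$ never vanishes. Let $T$ be the Taylor polynomial of $v$ at $Q_1$ of degree $g-1$. Then
$$f_1=U=(u-y_1)^g,\qquad f_2=v+V,\qquad V=\tfrac g2\,\Omega(P_\infty)U-T,\qquad \eta=-g\Omega .$$
Put $\varphi=du/v$ and evaluate differentials at $P_a$ in the parameter $\sqrt{u-a}$. Since $\varphi(P_a)^2=4/\Delta'(a)$, the residues of \eqref{A} are
$$A_a^{12}=-\frac g8\,\Omega(P_a)\varphi(P_a)(a-y_1)^g,\qquad A_a^{11}=-\frac14+A_a^{12}\Big(\frac{T(a)}{(a-y_1)^g}-\frac g2\,\Omega(P_\infty)\Big),$$
and $\det A_a=-\frac1{16}$. By the Leibniz rule, $T(a)/(a-y_1)^g$ equals $\frac1{(g-1)!}\partial_u^{g-1}\frac{v}{a-u}$ at $Q_1$. So these are the formulas of \cite[Theorem 2]{DS21} with the parameter $t=-g/2$. The other values of $t$ arise by diagonal conjugation.}
\end{remark}

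\section{Variational formulas}
\label{sect_variation}

Tangent vectors to $X$ act on functions of $(\x,u)$ with $u$ held fixed.

\begin{lemma}
\label{lemma_fields}
The regular points form an open, dense and connected subset of $X$. Near a regular point, the critical values $h_j=w(z_j)$ are coordinates on $X$. There are nonvanishing multiples $\delta_j$ of $\partial/\partial h_j$ such that the vector fields
\begin{equation}
\label{Xj}
\cX_j=\delta_j+\frac{u(u-1)}{u-z_j}\,\partial_u,\qquad j=1,\dots,K,
\end{equation}
annihilate $w$ and are tangent to the hypersurfaces $u=a$, $a\in\bar B$.
\end{lemma}

{\it Proof.} Let $\delta$ be tangent to $X$. The periods are constant, so $\delta w$ is a single-valued odd function on $\cH$. Near $P_a$ we have $w=w(P_a)+\sum_{i\ge0}w_i\zeta_a^{i+1/2}$, with $w(P_a)$ constant. Near $Q_i$ the function $w-\nu_i\log(u-y_i)$ is holomorphic. Hence $\delta w$ has at most simple poles, located at the movable $P_a$ and over the $y_i$. It vanishes at $P_0,P_1,P_\infty$. This means that
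\begin{equation}
\label{deltaw}
\delta w=\frac{u(u-1)\,r(u)}{v\prod(u-y_i)}
\end{equation}
for a polynomial $r$ of degree at most $K-1$.

Let us work on the dense open set where the order of $\Omega$ at each $P_a$ and the multiplicities of its other zeros are locally constant. If $w_i$ is the first nonzero coefficient at $P_a$, then
\begin{equation}
\label{leading}
\delta w=-(i+\tfrac12)\,w_i\,\delta a\,\zeta_a^{i-1/2}+O(\zeta_a^{i+1/2}),
\end{equation}
where $\delta a=0$ for $a=0,1,\infty$. So $r=0$ forces $\delta a=0$, $\delta y_i=0$ and $\delta\Omega=0$. The map $\delta\mapsto r$ is therefore injective, and it is bijective since $\dim X=K$.

If $i\ge1$ for some $a$, then \eqref{leading} shows that every $r$ vanishes at $a$; for $a=\infty$, that every $r$ has degree less than $K-1$. This is impossible. If $k$ had a multiple zero $z$, then $d(\delta w)=\delta\Omega$ would vanish over $z$ for all $\delta$. This fails for $r=u-z$, which is allowed because $K\ge2$. Thus $k$ has $K$ distinct zeros outside $B$ on the complement of an analytic hypersurface.

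On this complement $\delta\mapsto r$ is bijective. Let $\delta_j$ correspond to $r=-k/(u-z_j)$. Then $\cX_jw=0$. Comparing polar parts gives $\delta_jb=b(b-1)/(b-z_j)$ for $b\in B\cup\{y_i\}$, which is the tangency at the finite points. At infinity it holds because the coefficient of $\partial_u$ is $O(u)$. Next, $\delta_jh_l=(\delta_jw)(z_l)$ vanishes exactly when $l\ne j$. So the $h_j$ are coordinates. In particular the conditions $\cosh Nh_j\ne\pm1$ remove only one more hypersurface. $\Box$

\begin{remark}
{\rm The Cauchy matrix $(1/(a-z_j))$ is invertible. So any $K$ movable branch points $x_1,\dots,x_K$ are coordinates near a regular point, as in \cite{DS21}. By \eqref{deltaw}, for $b\in B\cup\{y_i\}$ we have
$$\frac{\partial b}{\partial x_l}=\frac{\xi_l(b)}{\xi_l(x_l)},\qquad \xi_l(u)=\frac{u(u-1)\prod_{j\ne l}(u-x_j)}{k(u)} .$$
The injectivity of $\delta\mapsto r$ also shows that the period map is a submersion wherever $k$ has $K$ distinct zeros outside $B$. Hence a $\cT$-family passes through every such triple.}
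\end{remark}

\section{Proof of Theorems \ref{thm_main} and \ref{thm_list}}
\label{sect_proof}

\subsection{The Wronskian of a subbundle}

Let $\x$ be regular and let $L\subset E_\x$ be a non-invariant subbundle of degree $\kappa\ge1$. It has a section $\phi$ whose only zero is at $u=\infty$, of order $\kappa$. The operator $\zeta_a\partial_{\zeta_a}$ maps sections to sections, and $\det\Phi_a=1$. Hence
\begin{equation}
\label{wronskian}
\det(\phi,\partial_u\phi)=\ell(u)/\Delta(u),
\end{equation}
where $\ell$ is a nonzero polynomial of degree at most $2g-2\kappa$. Let $r_p$ be the order of $\ell$ at $p\in\mathbb C$, and let $r_\infty=2g-2\kappa-\deg\ell$. Then
\begin{equation}
\label{count}
\sum_{p\in\CP}r_p=2g-2\kappa\le2g-2 .
\end{equation}
At a point $p\notin\bar B$ the function $F$ has local degree $r_p+1$.

The components of $\phi$ have moderate growth, so they satisfy a Fuchsian equation and $\{F,u\}$ has at most double poles. By \eqref{potential}, $\cV_L$ has at most a double pole in $w$ at every point of $\cH$ where $w$ is a local coordinate. The same formula gives
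\begin{equation}
\label{Vy}
\cV_L(y_i)=\frac{(r_{y_i}+1)^2}{4\nu_i^2}.
\end{equation}

\subsection{Three lemmas}

For use in Section \ref{sect_links}, we state the first two lemmas for a nonempty set $J\subset\{1,\dots,K\}$. Let $Z$ be a small ball of regular points in a submanifold on which the $h_l$, $l\notin J$, are constant. For Theorem \ref{thm_main} we take $J=\{1,\dots,K\}$, so that $Z$ is open in $X$. A function on $Z\times\CP$ is annihilated by all $\cX_j$, $j\in J$, exactly when it is a function of $w$ alone near a generic point.

\begin{lemma}
\label{lemma_key}
Suppose that $E_\x$ is nontrivial for all $\x\in Z$. Then either $\cM$ is obstructed or, on some smaller ball, the subbundles of positive degree satisfy $\cX_jF=0$ for all $j\in J$. In the second case their potentials form a meromorphic function of $(\x,u)$ annihilated by these $\cX_j$.
\end{lemma}

{\it Proof.} Let $\cM$ be unobstructed. By semicontinuity, $\kappa\ge1$ is constant on a smaller ball. By Grauert's theorem, the sections $\phi$ above can be chosen holomorphic in $\x$.

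The field $\cX_j$ is tangent to the hypersurfaces $u=a$. So $\cX_j\phi$ is a section of $E$ with at most a simple pole at $z_j$, and it vanishes to order at least $\kappa$ at infinity. For fixed $\x$, the function $\det(\phi,\cX_j\phi)$ is thus rational in $u$, with at most one simple pole and with a zero of order at least $2\kappa\ge2$. It must vanish identically, which means that $\cX_jF=0$.

Finally, $\{F,u\}$ is a rational expression in the meromorphic functions $\det(\partial_u^i\phi,\partial_u^l\phi)$. So the potential is meromorphic. It is a function of $w$ alone because $F$ is. $\Box$

\begin{lemma}
\label{lemma_luroth}
Let $\cV$ be a non-constant meromorphic function on $Z\times\CP$ annihilated by $\cX_j$, $j\in J$. Then there are a meromorphic function $\varrho$ and a fixed rational quadratic differential $\Xi$ on $\CP$ such that $\cV$ is a rational function of $\varrho$ and $\Omega^2=\varrho^*\Xi$. For generic $\x$, the points $z_j$ with $j\in J$ are critical points of $\varrho$.

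If $J=\{1,\dots,K\}$, the family is of Chebyshev type, and $\cV$ is a rational function of $\cP$ with constant coefficients.
\end{lemma}

{\it Proof.} The function $\mathcal W=(\partial_u\cV)^2/(\partial_uw)^2=(d\cV/dw)^2$ is also meromorphic on $Z\times\CP$, and it is a function of $w$ alone. Fix a generic fibre. By L\"uroth's theorem, the restrictions of $\cV$ and $\mathcal W$ to it generate a field $\mathbb C(\varrho)$. So on that fibre
$$\varrho=\beta(\cV,\mathcal W),\qquad \cV=\gamma_1(\varrho),\qquad \mathcal W=\gamma_2(\varrho)$$
with rational $\beta,\gamma_1,\gamma_2$. We use the first formula to define $\varrho$ on $Z\times\CP$. The other two are relations between functions of $w$ alone, so they hold everywhere. Hence $\Omega^2=\varrho^*\Xi$, where $\Xi=\gamma_1'(\varrho)^2d\varrho^2/\gamma_2(\varrho)$.

The indeterminacy set of $\varrho$ has codimension two, so $\varrho$ is a holomorphic map to $\CP$ near a generic fibre. We have $\cX_j\varrho=0$, and the coefficient of $\partial_u$ in $\cX_j$ has a pole at $z_j$. Therefore $z_j$ is a critical point of $\varrho$.

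Now let $J=\{1,\dots,K\}$. If $\varrho$ has local degree $e$ at $p$ and $\Xi$ has order $o$ at $\varrho(p)$, then
$${\rm ord}_p\,\Omega^2+2=e\,(o+2).$$
The left side equals $0$ at the $y_i$, $1$ on $\bar B$, $4$ at the $z_j$, and $2$ elsewhere. Since $e\ge2$ at the $z_j$, we get $o\in\{-2,-1,0\}$ at every point. Both $-2$ and $-1$ occur, and the orders add up to $-4$. So $\Xi$ has one double pole, two simple poles and no zeros.

After a M\"obius transformation, $\Xi=d\varrho^2/(M^2(\varrho^2-1))$ with a constant $M\ne0$, and $\varrho=1$ at $u=\infty$. Then $\varrho=\cosh Mw$. This function is single-valued, so $M\Lambda\subset2\pi\i\mathbb Z$. Thus the family is of Chebyshev type, $M\in N\mathbb Z$, and $\varrho$ is a polynomial in $\cP$. $\Box$

\begin{lemma}
\label{lemma_transport}
Let $\cV$ be an exceptional potential. If $E_\x$ has a subbundle of degree $\kappa$ with potential $\cV$ at one regular point, then it has one at every regular point.
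\end{lemma}

{\it Proof.} The regular set is connected. So it suffices to find, for each regular point, a neighbourhood $X_1$ in which the property holds at all points or at none.

Cover the sphere by small discs $O$. Each of the points $a\in\bar B$, $y_i$, $z_j$ is to lie in just one of them, and to be the only such point in it. For $X_1$ small we define a holomorphic function $\zeta$ on $X_1\times O$ as follows. On the disc around $a$ put $\zeta=(w-w(P_a))^2$. On the disc around $y_i$ put $\zeta=e^{w/\nu_i}$, taking the branch at $Q_i$. On the other discs put $\zeta=w$. Then $\zeta$ is a coordinate on each $\{\x\}\times O$, except on the discs around the $z_j$. Near $a$ it is $\zeta_a$ times a nonvanishing function.

Let $L\subset E_\x$, with $\x\in X_1$, have potential $\cV$. Over $O$ it is spanned by $h(\zeta)$, or by $h(\zeta)\Phi_a(\zeta)$ near $a$, where $h$ is a nonvanishing holomorphic row in one variable. This is clear when $\zeta$ is a coordinate. Near $z_j$ it holds because $F$ is a ratio of solutions of $\psi_{ww}=\cV\psi$ and $\cV$ has no pole at $w=h_j$.

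The same expressions define line subbundles of $E$ over $X_1\times O'$, for slightly smaller discs $O'$ that still cover the sphere. The required size of $X_1$ does not depend on $\x$ or $L$. On overlaps, the corresponding functions $F$ depend on $w$ alone and agree on the fibre over $\x$, so they agree everywhere. We obtain a line subbundle over $X_1\times\CP$. Its degree is the same on all fibres, and its potential is the same function of $w$. $\Box$

\subsection{Proof of Theorem \ref{thm_main}}

In case (a), no $E_\x$ is trivial. In case (b), Lemma \ref{lemma_transport} shows that $E_\x$ is nontrivial at all regular points. Triviality is an open condition, so $E_\x$ is nontrivial everywhere. In both cases there is no solution, by Lemma \ref{lemma_bundle}.

Conversely, suppose that there is no solution and that $\cM$ is not obstructed. Then all $E_\x$ are nontrivial. Let $\cV$ be the potential given by Lemma \ref{lemma_key}. By Lemma \ref{lemma_luroth}, either $\cV$ is constant, or the family is of Chebyshev type and $\cV=\gamma(\cP)$ with $\gamma$ rational.

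In both cases $\cV$ takes the same value at all the $y_i$. By \eqref{Vy}, this value is $n^2/4$ with $n>0$ and $r_{y_i}=n\nu_i-1$. The $\nu_i$ are coprime, so $n$ is an integer.

The $h_j$ are coordinates, so we can choose $\x$ for which no $h_j$ is a pole of $\cV$ as a function of $w$. Then $F$ is a locally univalent function of $w$ near $h_j$, and $r_{z_j}=1$. Thus the points $z_j$ and $y_i$ contribute
\begin{equation}
\label{contribution}
K+\sum_i(n\nu_i-1)=g-1+n|\nu|
\end{equation}
to the sum \eqref{count}. It follows that $n|\nu|\le g-1$. If $\cV$ is constant, it is therefore exceptional.

Let $\cV=\gamma(\cP)$. We have seen that $\gamma(\infty)=n^2/4$. Suppose that $\gamma$ has a pole at a finite point other than $\pm1$. By the choice of $\x$, this point is not a critical value of $\cP$. It has $N|\nu|$ distinct preimages $p$, all outside $\bar B\cup\{y_i\}\cup\{z_j\}$. At each of them $w$ is a coordinate and $\{F,w\}$ has a pole, so $r_p\ge1$. By \eqref{degP} and \eqref{contribution}, the sum \eqref{count} is then at least $2g+1$, a contradiction.

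The poles of $\gamma$ at $\pm1$ are at most simple, since $\cP\mp1$ has double zeros in $w$ while $\cV$ has at most double poles. So $\cV$ has the form \eqref{PT}. Lemma \ref{lemma_transport} now gives (b) at $\x_0$. The uniqueness is part of Lemma \ref{lemma_bundle}. $\Box$

\subsection{Proof of Theorem \ref{thm_list} and Corollary \ref{cor_quarter}}

{\it Necessity.} Let $L\subset E_{\x_0}$ have degree $\kappa\ge1$ and exceptional potential $\cV$. As above, $r_{z_j}=1$ and $r_{y_i}=n\nu_i-1$. The leading term of $\cV$ at a zero $p$ of $\cQ_\pm$ gives $r_p=2\alpha_\pm-1$. At all other points outside $\bar B$ we have $r_p=0$. So \eqref{count} says that the number in (iii) equals $2\kappa-2$.

Near $a\in\bar B$, let $L$ be spanned by $(b_1,b_2)\,{\rm diag}(\zeta_a^{\theta_a/2},\zeta_a^{-\theta_a/2})\,C_a$, where $b_1,b_2$ are holomorphic and do not both vanish at $a$. Let $j$ be the order of $b_1/b_2$ at $a$. Up to a M\"obius transformation, $F$ is $\zeta_a^{\theta_a+j}$ times a nonvanishing function. Since $\theta_a+j\ne0$, the Wronskian gives $r_a=|j|$, and the Schwarzian derivative gives $(\theta_a+j)^2=\alpha_a^2$. This proves (i) and shows that $\alpha_a\notin\mathbb Z$.

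Suppose that $\cQ_\pm\ne1$. Then $2\alpha_\pm=r_p+1$ is a positive integer. If $\cP\mp1$ has a simple zero $a$, then $\alpha_\pm=\alpha_a\notin\mathbb Z$, so this integer is odd. Otherwise all points of $\bar B$ are zeros of $\cP\pm1$. Then $\deg\cQ_\pm=N|\nu|/2\ge g+1$, and (iii) forces $2\alpha_\pm=1$. This proves (ii).

Finally, write $\phi=\mu(u)\,(\psi_1,\psi_2)$ with a scalar factor $\mu$. By \eqref{wronskian}, $\mu^2$ is a constant multiple of $\ell/(\Delta\,\partial_uw)$. We know all the zeros of $\ell$, and substituting them gives \eqref{phi_list}.

\smallskip

{\it Sufficiency.} Assume (i)--(iii), and let $2\kappa-2$ be the number in (iii). The span of the components of \eqref{phi_list} is preserved by analytic continuation. Their Wronskian is single-valued, so the monodromy lies in $SL(2,\mathbb C)$. Let us check that $\phi$ is holomorphic and nonvanishing outside $\bar B$.
\begin{itemize}
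\item At $y_i$ there are solutions $e^{\pm nw/2}$ times nonvanishing holomorphic functions. For the potential \eqref{PT} these are power series in $e^{Nw}$, with no logarithm because $0<n<N$ by \eqref{degP}. So $\phi$ has the exponents $0$ and $n\nu_i$.
\item At a zero of $\cQ_\pm$ the potential is even and $2\alpha_\pm$ is odd, so again there is no logarithm. The exponents of $\phi$ are $0$ and $2\alpha_\pm$.
\item At the remaining points outside $\bar B$, both $\cV$ and $w$ are holomorphic, and the scalar factor does not vanish.
\end{itemize}
At $a\in B$ the exponents of $\phi$ are $(r_a\pm\alpha_a)/2$. At infinity they are $\kappa+(r_\infty\pm\alpha_\infty)/2$. By (i), the pair $(r_a\pm\alpha_a)/2$ equals $\{\epsilon\theta_a/2,\ r_a-\epsilon\theta_a/2\}$ for a sign $\epsilon$. So $\phi$ is a section of $E_{\x_0}$ whose only zero is at infinity, of order $\kappa$. It spans a subbundle of degree $\kappa\ge1$ with potential $\cV$. The last two assertions of Theorem \ref{thm_list} follow at once from (i)--(iii). $\Box$

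\smallskip

{\it Proof of Corollary \ref{cor_quarter}.} Let all $\theta_a=\frac12$. By (i) and (ii), $\alpha_\pm\in\frac12+\mathbb Z$. Suppose that $\alpha_+\ge\frac32$. Then each simple zero of $\cP-1$ has $r_a\ge1$, and each double zero contributes $2\alpha_+-1\ge2$ to the sums in (iii). The total is at least $N|\nu|\ge g+1$, which is impossible. The same applies to $\alpha_-$. Hence $\cV=n^2/4$ and $r_a\in\{0,1\}$.

Put $S=\{a\in B:r_a=1\}$. A value $r_\infty\in\{0,1\}$ satisfying (iii) exists exactly when $n|\nu|+|S|\le g-1$. The vector \eqref{phi_list} is then $\phi_f$ with $f=Y^n\sigma$, so the data are $\cM_{n,S}$. The subbundle of positive degree is unique and determines $n$ and $S$, so different pairs give inequivalent data.

By \eqref{degP}, $e^{nw}$ is not single-valued on $\cH$. Hence the monodromy group contains a non-scalar diagonal matrix as well as an antidiagonal one, and it is irreducible. Irreducible data are not obstructed, and counting the pairs $(n,S)$ gives the formula. $\Box$

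\section{Proof of Theorem \ref{thm_explicit}}
\label{sect_explicit}

Let $E$ be the bundle of $\cM_{n,S}$. Every meromorphic section of $E_\x$ is of the form $\phi_f$. Near $Q_i$ the function $e^w$ vanishes to order $\nu_i$. So $\phi_f$ is holomorphic at $y_i$ exactly when $f$ vanishes to order $n\nu_i$ at $Q_i$ and is regular at $Q_i^*$.

Near $a\in\bar B$, put $\lambda=\zeta_a^{1/2}$. Then
$$\phi_f=\lambda^{-1/2}\big(\tilde f(\lambda),\tilde f(-\lambda)\big)\,C$$
with a constant diagonal matrix $C$. Up to a nonvanishing holomorphic factor, $\tilde f$ equals $f$ for $a\in B\setminus S$, $f/\lambda$ for $a\in S$, and $\lambda^{s+g+1}f$ for $a=\infty$. Splitting $\tilde f$ into its even and odd parts, we see that $\phi_f$ is a section near $a$ exactly when $\tilde f$ is holomorphic.

Thus the global sections of $E_\x$ correspond to the functions $f$ that vanish on $D$ and whose only pole is at $P_\infty$, of order at most $s+g+1$. The section vanishes at infinity when this order is at most $s+g-1$. Therefore $E_\x$ is trivial if and only if $\tau_{n,S}(\x)\ne0$.

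\subsection{Proof of (a)}

The first assertion now follows from Lemma \ref{lemma_bundle}, Theorem \ref{thm_main} and Corollary \ref{cor_quarter}.

Suppose that $\tau_{n,S}\equiv0$. At a regular point, let $f\ne0$ vanish on $D$ and have its only pole at $P_\infty$, of order at most $s+g-1$. Then $\phi_f$ spans the subbundle of positive degree, and $F=e^{-nw}f/f^*$. By Theorem \ref{thm_main} and the proof of Corollary \ref{cor_quarter}, $F$ is either constant or a M\"obius transform of $e^{n'w}$ with $1\le n'|\nu|\le g-1$.

In the second case, there is a cycle on $\cH$ that multiplies $e^{n'w}$ by a constant different from $1$. It also multiplies $F$ by a constant. So the M\"obius transformation preserves $\{0,\infty\}$. In both cases we obtain
\begin{equation}
\label{unit}
f/f^*={\rm const}\cdot e^{jw},\qquad j\in\mathbb Z,\quad |j-n|\le(g-1)/|\nu| .
\end{equation}

Suppose that $j=0$, so that $f^*=\pm f$. If $f$ is even, it is a polynomial divisible by $Y^n\sigma$. Then $2s\le s+g-1$, contrary to $s\ge g$. If $f$ is odd, it is $vY^n$ times a polynomial. Then $2g+1+2n|\nu|\le s+g-1$, which forces $|S|>g$.

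So for $|S|\le g$ we have $j\ne0$. Since $e^{jw}$ is single-valued, the family is of Chebyshev type and $N$ divides $j$. By \eqref{degP} and \eqref{unit} we have $j>-N$, so $j$ is positive. $\Box$

\subsection{Proof of (b)}

Let us first check that \eqref{UV} defines polynomials. The even functions $f_1f_1^*$ and $f_2f_1^*+f_2^*f_1$ vanish on $D+D^*$, so they are polynomials divisible by $Y^n\sigma$. The odd function $f_2f_1^*-f_2^*f_1$ is $vY^n\sigma$ times a polynomial. By \eqref{f12}, this polynomial is the constant $2(-1)^{s+g}$.

Let $\Phi$ be the matrix with rows $\phi_{f_1}$ and $\phi_{f_2}$. These rows form a frame of $E_\x$. At infinity, \eqref{f12} gives $\tilde f_1=\lambda+O(\lambda^2)$ and $\tilde f_2=1+O(\lambda^2)$. Hence
$$\Phi=(I+O(1/u))\,{\rm diag}(u^{-1/4},u^{1/4})\,C_\infty$$
with $C_\infty$ constant. This is the normalization \eqref{normalization}, up to a constant scalar factor. By the proof of Lemma \ref{lemma_bundle}, the residues of $A=\partial_u\Phi\,\Phi^{-1}$ solve \eqref{constrained}, and their sum is ${\rm diag}(-\frac14,\frac14)$.

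It remains to compute $A$. The first column of $\Phi$ is $(\psi,G\psi)^t$, where, by \eqref{UV},
$$G=\frac{v+V}{U},\qquad \frac{\psi'}{\psi}=\frac{U'}{2U}-\frac{\Delta'}{4\Delta}+\frac{\eta}{2\,du}.$$
The equation $\Phi'=A\Phi$ gives
$$\psi'/\psi=A^{11}+A^{12}G,\qquad G'=A^{21}-2A^{11}G-A^{12}G^2 .$$
The odd and even parts of the first relation, and the even part of the second, are the three formulas \eqref{A}. $\Box$

\section{Links to comb regions and to continued fractions}
\label{sect_links}

In this section $m=1$.

\subsection{Freezing the slits of a comb}

For a real isoharmonic family, the numbers $|{\rm Re}\,h_j|$ are the heights of the slits of the Marchenko--Ostrovsky comb, and the deformation changes only these heights \cite{DS21}. Freezing some slits gives constrained systems with any number of variables between $1$ and $g$. Under a condition on the periods, the answer is the same even if only one slit moves.

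\begin{theorem}
\label{thm_comb}
Suppose that $\Lambda$ spans a space of dimension at least $g+1$ over $\mathbb Q$. Let $Z$ be a ball of regular points on which the $h_j$ with $j$ in a nonempty set $J$ vary freely and the others are constant. Then \eqref{constrained} has a solution on $Z$ with data $\cM$ if and only if $\cM$ is neither obstructed nor exceptional.
\end{theorem}

For real families the hypothesis says that the harmonic measures of the $g+1$ intervals are linearly independent over $\mathbb Q$.

\smallskip

{\it Proof.} For obstructed or exceptional data, no $E_\x$ is trivial. Conversely, suppose that $\cM$ is unobstructed and that $E_\x$ is nontrivial for all $\x\in Z$. Let $\cV$ be the potential from Lemma \ref{lemma_key}. If $\cV$ is constant, then \eqref{count}, \eqref{Vy} and \eqref{contribution} show that it is exceptional, and we are done.

Otherwise Lemma \ref{lemma_luroth} gives $\Omega^2=\varrho^*\Xi$, where $\varrho$ is critical at $z_j$ for $j\in J$. In particular $\varrho$ has degree $e\ge2$. Since $\Omega^2$ is not a square on the sphere, neither is $\Xi$. Let $\cH'$ be the double cover on which $\Omega'=\sqrt\Xi$ is defined, and let $g'$ be its genus. Then $\Omega$ is the pull-back of $\Omega'$ under a map $\cH\to\cH'$ of degree $e$.

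The differential $\Omega'$ has exactly two poles, both simple, and the map is totally ramified at $Q_1$ and $Q_1^*$. It is also ramified at the two points over $z_j$. Otherwise their images would be simple zeros of the odd differential $\Omega'$, hence not ramification points of $\cH'\to\CP$, and $z_j$ would not be critical for $\varrho$. The Riemann--Hurwitz formula now gives
$$2g-2\ge e(2g'-2)+2(e-1)+2\ge4g'.$$
The periods of $\Omega$ are periods of $\Omega'$. So they span at most $2g'+1\le g$ dimensions over $\mathbb Q$, a contradiction. $\Box$

\subsection{Continued fractions}

Put $z=1/(u-y_1)$, so that the curve becomes $\mu^2=\hat\Delta(z)$ with $\hat\Delta$ monic of degree $2g+2$. Expand $\sqrt{\hat\Delta}$ in a continued fraction at $z=\infty$, that is, at $Q_1$. Zannier \cite{Zannier} proved that the degrees of the partial quotients are eventually periodic. Theorem \ref{thm_explicit} restricts these degrees on every $\cT$-family, including the families of solvable Pell--Abel equations studied in \cite{BG}.

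\begin{corollary}
Let $\x\in X$ lie outside a certain countable union of proper analytic subsets. If the partial quotient that follows a convergent $p/q$ has degree greater than one, then the family is of Chebyshev type and $p^2-\hat\Delta q^2$ divides $\hat\Delta$. In particular, on every other family all partial quotients after the initial one are linear.
\end{corollary}

{\it Proof.} Take $\x$ regular and outside the zero sets of all the $\tau_{n,\emptyset}$ that do not vanish identically. Let $i=\deg q$, and let $l\ge2$ be the degree of the next partial quotient. Then $p-q\mu$ has a zero of order $i+l$ at $Q_1$ and a pole of order $i+g+1$ at $Q_1^*$.

The function $f=(u-y_1)^{i+g+1}(p-q\mu)$ vanishes to order $n=2i+g+1+l$ at $Q_1$. Its only pole is at $P_\infty$, of order at most $2(i+g+1)\le n+g-1$. So $\tau_{n,\emptyset}(\x)=0$, and by the choice of $\x$ this determinant vanishes identically. By Theorem \ref{thm_explicit}(a), the family is of Chebyshev type.

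By \eqref{unit}, the function $(p-q\mu)/(p+q\mu)$ has no zeros or poles over finite $z$. Since $p$ and $q$ are coprime, every such zero of $p-q\mu$ is a simple zero at a ramification point. Hence $p^2-\hat\Delta q^2$ divides $\hat\Delta$. $\Box$

\end{document}
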